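\documentclass[10pt,reqno]{amsart}

\usepackage{a4wide}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}

\newcommand{\cst}{\ifmmode\mathrm{C}^*\else{$\mathrm{C}^*$}\fi}
\newcommand{\tens}{\otimes}
\newcommand{\id}{\mathrm{id}}
\newcommand{\eps}{\varepsilon}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\hGG}{\widehat{\mathbb{G}}}
\DeclareMathOperator{\B}{B}
\DeclareMathOperator{\C}{C}
\DeclareMathOperator{\Pol}{Pol}
\DeclareMathOperator{\Irr}{Irr}

\numberwithin{equation}{section}

\begin{document}

\title{The Kazhdan projection and exotic quantum group norms}
\author{Claude}
\date{Autonomous unpublished manuscript}

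\begin{abstract}
Kyed and So{\l}tan proved that if the dual of a compact quantum group is infinite and has property $(\mathrm{T})$, then the infinite dimensional irreducible representations of its polynomial algebra define a quantum group norm for which the counit is discontinuous. We give a short, direct proof. The common kernel of these representations is the ideal generated by the first leg of $\Delta(p)$, where $p$ is the Kazhdan projection. The theorem then follows by applying the axioms of the Haar state, the comultiplication and the counit to $p$.
\end{abstract}

\maketitle

\section{Introduction}

The polynomial algebra $\Pol(\GG)$ of a compact quantum group $\GG$ has a maximal and a minimal (reduced) \cst-completion, and the comultiplication extends to both \cite{BMT}. Other completions with this property are called exotic. Kyed and So{\l}tan \cite{KS} found a source of them in property $(\mathrm{T})$. Suppose that the discrete dual $\hGG$ is infinite and has property $(\mathrm{T})$, and let $\Pi$ be the direct sum of all infinite dimensional irreducible representations of the maximal completion. Their main theorem \cite[Theorem 9.3, with 9.1, 9.2 and 9.4]{KS} says that $a\mapsto\|\Pi(a)\|$ is a norm on $\Pol(\GG)$ dominating the reduced one, and that the comultiplication extends to the completion while the counit does not.

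The proof in \cite{KS} rests on the fact that all finite dimensional irreducible representations are isolated in the spectrum, which is reached through Bekka's property $(\mathrm{T})$ for \cst-algebras and a theorem of Brown \cite{Bro}. It also needs contragredient corepresentations, a description of invariant vectors in tensor products by Hilbert--Schmidt intertwiners, and the behaviour of the regular corepresentation under contragredients and tensor products. Chen and Ng \cite[Proposition 3.5, Theorem 3.6]{CN} later deduced the isolation theorem from the Hilbert--Schmidt description and Fell's results on the spectrum, as one does for groups \cite[Theorem 1.2.5]{BHV}. Inserting their argument into that of \cite{KS} gives the simplest earlier proof that we know.

The proof below does without these steps. It replaces them by one equation. If $p$ is the Kazhdan projection and $\pi$ is any representation, then
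\[
\ker\Pi\subset\ker\pi\quad\Longleftrightarrow\quad(\pi\tens\id)\Delta(p)=0.
\]
The regular representation satisfies this equation by invariance of the Haar state, and the tensor square of $\Pi$ satisfies it by coassociativity. The counit does not satisfy it, because $(\eps\tens\id)\Delta(p)=p$. We start from the definition of property $(\mathrm{T})$ and quote no theorem about it. The only outside results used are textbook \cst-algebra theory and the general facts on compact quantum groups listed in Subsection \ref{prelim}.

The paper is arranged as follows. Section \ref{PT} contains brief proofs of two known results, for which no novelty is claimed. The first is the existence of $p$, due to Akemann--Walter and Valette for groups \cite{AW,Val} and to \cite{KS} for quantum groups; we use the usual spectral gap argument (cf.~\cite{HRV}, \cite[Theorem 2.6]{Kye}). The second is Fima's theorem that $\GG$ is of Kac type \cite{Fim}. In Section \ref{cop} we show that $\Delta(p)$ detects which irreducible representations are finite dimensional. The starting identity there is the familiar one for an integral in a Hopf algebra \cite{LS}, and the trace we extract from it plays the part of the compact intertwiner in \cite[Proposition A.1.12]{BHV}. Section \ref{exo} proves the main theorem and then recovers its three applications from \cite{KS}. Coproducts of Kazhdan projections have been considered before in special cases: in \cite[Remark 9.6]{KS} as an application of the theorem, and in \cite[Proposition 3.2]{Han} for certain groups, by means of Hilbert--Schmidt operators.

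Throughout, representations are unital $*$-representations, ideals are closed and two-sided, and $\tens$ denotes the spatial tensor product. Inner products are linear on the right. No separability assumption is needed.

\subsection{Notation}

We write $\Delta$, $\eps$ and $\kappa$ for the comultiplication, counit and antipode of the Hopf $*$-algebra $\Pol(\GG)$, and $\Delta(a)=\sum a_{(1)}\tens a_{(2)}$. Let $A=\C(\GG_{\max})$ be the enveloping \cst-algebra of $\Pol(\GG)$. We fix a faithful representation $A\subset\B(H)$. For each class $\alpha\in\Irr(\GG)$ of irreducible unitary corepresentations choose a representative $u^\alpha=(u^\alpha_{i,j})$, of dimension $n_\alpha$, and put $\chi_\alpha=\sum_iu^\alpha_{i,i}$. The dual $\hGG$ is \emph{infinite} if $\Irr(\GG)$ is infinite.

\subsection{Some preliminary results}\label{prelim}

The following facts hold for every compact quantum group; see \cite{Wor}, \cite[Sections 2 and 3]{BMT} or \cite[Chapter 1]{NT}.
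\begin{enumerate}
\item[(F1)] The elements $u^\alpha_{i,j}$ span $\Pol(\GG)$ and $\eps(u^\alpha_{i,j})=\delta_{i,j}$. The antipode is anti-multiplicative and $\kappa(\kappa(a^*)^*)=a$. The maps $\Delta$ and $\eps$ extend to $*$-homomorphisms $A\to A\tens A$ and $A\to\CC$, which still satisfy the coassociativity and counit identities.
\item[(F2)] The Haar state $h$ on $A$ satisfies $(h\tens\id)\Delta(a)=h(a)1$ and $h(\chi_\alpha^*\chi_\beta)=\delta_{\alpha,\beta}$. Its GNS representation $\lambda$, the \emph{regular representation}, has kernel $\{a\in A: h(a^*a)=0\}$ and is injective on $\Pol(\GG)$.
\item[(F3)] There are unital multiplicative functionals $f_z$, $z\in\CC$, on $\Pol(\GG)$ (the Woronowicz characters) such that each function $z\mapsto f_z(a)$ is entire, $f_0=\eps$, the functional $f_{it}$ is $*$-preserving for real $t$, and
\[
\kappa^2(a)=\sum f_1(a_{(1)})\,a_{(2)}\,f_{-1}(a_{(3)}).
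\]
\end{enumerate}

\section{\texorpdfstring{Property $(\mathrm{T})$ and the Kazhdan projection}{Property (T) and the Kazhdan projection}}\label{PT}

\begin{definition}[\cite{Fim}]
Let $\pi$ be a representation of $A$. A vector $\xi$ is \emph{invariant} if $\pi(a)\xi=\eps(a)\xi$ for all $a\in A$. We say that $\pi$ \emph{has almost invariant vectors} if for every finite set $F\subset\Pol(\GG)\cap\ker\eps$ and every $\delta>0$ some unit vector $\xi$ satisfies $\|\pi(a)\xi\|<\delta$ for all $a\in F$. If each such $\pi$ has a non-zero invariant vector, then $\hGG$ has \emph{property $(\mathrm{T})$}.
\end{definition}

Since the elements $u^\alpha_{i,j}-\delta_{i,j}1$ span $\Pol(\GG)\cap\ker\eps$, this is the definition used in \cite{Fim,KS}, with the condition on the matrices $(\id\tens\pi)u^\alpha$ read entry by entry.

\emph{From now on $\hGG$ has property $(\mathrm{T})$.}

\begin{proposition}\label{proj}
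There is a projection $p\in A$ such that $\eps(p)=1$ and $ap=\eps(a)p$ for all $a\in A$.
\end{proposition}

\begin{proof}
Let $p\in\B(H)$ be the projection onto the space $H_0$ of invariant vectors, so that $ap=\eps(a)p$ for $a\in A$. The subrepresentation on $H_0^\perp$ has no non-zero invariant vector. By property $(\mathrm{T})$ there are a finite set $F\subset\ker\eps$ and $\delta>0$ such that $x=\sum_{a\in F}a^*a$ satisfies $x\geq\delta^2$ on $H_0^\perp$. On $H_0$ we have $x=0$. Hence $p=g(x)$ for the continuous function $g(t)=\max\{0,1-t/\delta^2\}$. Thus $p\in A$ and $\eps(p)=g(\eps(x))=g(0)=1$.
\end{proof}

\begin{corollary}\label{kac}
We have $\kappa^2=\id$. The antipode preserves adjoints and extends to a bounded map on $A$.
\end{corollary}

\begin{proof}
For real $t$ the functional $f_{it}$ extends to a character of $A$. Characters have norm one, so $t\mapsto f_{it}(p)$ is continuous by (F3) and density of $\Pol(\GG)$. This function takes values in $\{0,1\}$ and equals $1$ at $t=0$, so it is constantly $1$. Therefore $f_{it}(a)=f_{it}(ap)=\eps(a)$ for all $a$. By analyticity $f_z=\eps$ for all $z$, and (F3) gives $\kappa^2=\id$. Now (F1) yields $\kappa(a^*)^*=\kappa(a)$. So $\kappa$ is a $*$-homomorphism $\Pol(\GG)\to A^{\mathrm{op}}$, and it extends to $A$ by universality.
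\end{proof}

\section{The coproduct of the Kazhdan projection}\label{cop}

Put $P=\Delta(p)\in A\tens A$. This is a projection, and $\Delta(a)P=\eps(a)P$ for all $a\in A$.

\begin{lemma}\label{trace}
For $a,b\in\Pol(\GG)$ we have $P(ab\tens1)P=P(ba\tens1)P$.
\end{lemma}

\begin{proof}
The antipode axiom gives $1\tens c=\sum(\kappa(c_{(1)})\tens1)\Delta(c_{(2)})$ for $c\in\Pol(\GG)$. Multiplying on the right by $P$ we get $(1\tens c)P=(\kappa(c)\tens1)P$. Take $c=\kappa(b)$. By Corollary \ref{kac} we obtain the first of the identities
\[
(b\tens1)P=(1\tens\kappa(b))P,\qquad P(b\tens1)=P(1\tens\kappa(b)),
\]
and the second is the adjoint of the first with $b^*$ in place of $b$. Hence
\[
P(ab\tens1)P=P(a\tens1)(1\tens\kappa(b))P=P(1\tens\kappa(b))(a\tens1)P=P(ba\tens1)P.\qedhere
\]
\end{proof}

\begin{proposition}\label{detect}
An irreducible representation $\pi\colon A\to\B(K)$ is finite dimensional if and only if $(\pi\tens\id)P\neq0$.
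\end{proposition}

\begin{proof}
Suppose that the projection $(\pi\tens\id)P$ is non-zero, and take a unit vector $\xi\in K\tens H$ in its range. Then $\tau(x)=\langle\xi,(x\tens1)\xi\rangle$ is a normal state on $\B(K)$. By Lemma \ref{trace} we have $\tau(xy)=\tau(yx)$ for $x,y\in\pi(\Pol(\GG))$. This algebra is $\sigma$-weakly dense in $\B(K)$ by irreducibility. Passing to the limit in one variable at a time, we see that $\tau$ is a tracial state on $\B(K)$. Therefore $\dim K<\infty$.

Conversely, let $K=\CC^n$ and let $\pi_{i,j}\in A^*$ be the matrix entries of $\pi$. For $a\in\Pol(\GG)$,
\[
\sum_{j=1}^n\bigl(\pi_{1,j}\tens(\pi_{j,1}\circ\kappa)\bigr)\Delta(a)=\pi_{1,1}\Bigl(\sum a_{(1)}\kappa(a_{(2)})\Bigr)=\eps(a).
\]
Since $\kappa$ is bounded, the two outer expressions agree for all $a\in A$. For $a=p$ we get
\begin{equation}\label{one}
\sum_{j=1}^n\bigl(\pi_{1,j}\tens(\pi_{j,1}\circ\kappa)\bigr)P=1.
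\end{equation}
So one of the entries $(\pi_{1,j}\tens\id)P$ of $(\pi\tens\id)P$ is non-zero.
\end{proof}

\section{Exotic quantum group norms}\label{exo}

A \cst-norm on $\Pol(\GG)$ with completion $B$ is a \emph{quantum group norm} if $\Delta$ extends to a $*$-homomorphism $B\to B\tens B$. Let $\Pi$ be the direct sum of the infinite dimensional irreducible representations of $A$, one from each equivalence class, and put $\|a\|_\Pi=\|\Pi(a)\|$. We do not assume in advance that such representations exist; an empty sum has kernel $A$.

\begin{proposition}\label{kernel}
The ideal $\ker\Pi$ is generated by the elements $(\id\tens\omega)P$, where $\omega$ runs over the states of $A$. For every representation $\pi$ of $A$,
\begin{equation}\label{test}
\ker\Pi\subset\ker\pi\quad\Longleftrightarrow\quad(\pi\tens\id)P=0.
\end{equation}
\end{proposition}

\begin{proof}
Let $J$ be the ideal generated by these elements. The slice maps $\id\tens\omega$ separate the points of a spatial tensor product, so a representation $\pi$ vanishes on $J$ if and only if $(\pi\tens\id)P=0$. By Proposition \ref{detect}, the irreducible representations vanishing on $J$ are exactly the infinite dimensional ones. Every ideal of a \cst-algebra is the common kernel of the irreducible representations vanishing on it. Hence $J=\ker\Pi$.
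\end{proof}

\begin{theorem}[Kyed--So{\l}tan]\label{main}
Let $\hGG$ be an infinite discrete quantum group with property $(\mathrm{T})$. Then
\begin{enumerate}
\item\label{m1} $\ker\Pi\subset\ker\lambda$; thus $\|\cdot\|_\Pi$ is a norm on $\Pol(\GG)$ and the reduced algebra $\lambda(A)$ is a quotient of the completion $\Pi(A)$,
\item\label{m2} $\|\cdot\|_\Pi$ is a quantum group norm,
\item\label{m3} the counit is not continuous for $\|\cdot\|_\Pi$; in particular this is not the maximal norm.
\end{enumerate}
\end{theorem}

\begin{proof}
Ad \eqref{m1}. The $\chi_\alpha$ form an infinite orthonormal family in the GNS space of $h$, and $h(\chi_\alpha^*p)=n_\alpha h(p)$. By Bessel's inequality these numbers are square summable, so $h(p)=0$. For a state $\omega$, the element $y=(\id\tens\omega)P$ is positive and
\[
h(y)=\omega\bigl((h\tens\id)\Delta(p)\bigr)=h(p)=0.
\]
Thus $\lambda(y)=0$ by (F2), and Proposition \ref{kernel} gives $\ker\Pi\subset\ker\lambda$. As $\lambda$ is injective on $\Pol(\GG)$, so is $\Pi$.

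Ad \eqref{m2}. Let $\sigma=(\Pi\tens\Pi)\circ\Delta\colon A\to\Pi(A)\tens\Pi(A)$. We have $(\Pi\tens\id)P=0$ by \eqref{test}, so coassociativity gives
\[
(\sigma\tens\id)P=(\Pi\tens\Pi\tens\id)(\id\tens\Delta)P=\bigl(\id\tens[(\Pi\tens\id)\circ\Delta]\bigr)\bigl((\Pi\tens\id)P\bigr)=0.
\]
By \eqref{test} again, $\sigma$ vanishes on $\ker\Pi$. The induced $*$-homomorphism $\Pi(A)\to\Pi(A)\tens\Pi(A)$ is the required extension of $\Delta$.

Ad \eqref{m3}. The element $p=(\id\tens\eps)P$ lies in $\ker\Pi$, whereas $\eps(p)=1$. So $\eps$ does not factor through $\Pi(A)$.
\end{proof}

\subsection{Applications}

The proof of the main theorem is complete. We finish by deriving from the same formulas the three applications given in \cite[Section 9]{KS}, under the hypotheses of Theorem \ref{main}. The first is the negative answer to a question of B\'edos, Murphy and Tuset \cite{BMT}.

\begin{corollary}
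Suppose that $A$ has a finite dimensional irreducible representation $\pi\neq\eps$, and let $\rho$ be the direct sum of all irreducible representations other than $\eps$. Then the norm defined by $\rho$ dominates the reduced norm but is not a quantum group norm.
\end{corollary}

\begin{proof}
The first assertion holds because $\rho$ contains $\Pi$. An irreducible representation not vanishing at $p$ has a non-zero invariant vector, hence is $\eps$. So $\rho(p)=0$. If $\rho$ defined a quantum group norm, we would get $(\rho\tens\rho)P=0$. But $\rho$ contains $\pi$ and also the irreducible representation $\pi'\neq\eps$ with entries $\pi'_{i,j}=\pi_{j,i}\circ\kappa$, and $(\pi\tens\pi')P\neq0$ by \eqref{one}.
\end{proof}

The second shows that an element of $A$ whose coproduct is a finite sum of simple tensors need not be a polynomial, a point left open in \cite{Wor}. Infinite Kazhdan groups satisfying its hypothesis are constructed in \cite{CR}.

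\begin{corollary}
If $\eps$ is the only finite dimensional irreducible representation of $A$, then $\Delta(p)=p\tens p$, although $p\notin\Pol(\GG)$.
\end{corollary}

\begin{proof}
Here $\Pi\oplus\eps$ is faithful, and hence so is $(\Pi\oplus\eps)\tens\id$. Both $P$ and $p\tens p$ are sent to $0$ by $\Pi\tens\id$ and to $p$ by $\eps\tens\id$, so they are equal. Finally, $p$ is a non-zero element of $\ker\Pi$, and $\Pi$ is injective on $\Pol(\GG)$.
\end{proof}

The third separates $\|\cdot\|_\Pi$ from the reduced norm. The use of a permutation representation for this purpose is due to Valette \cite[Proposition 9.7]{KS}.

\begin{corollary}
Let $\hGG=\Gamma$ be a discrete Kazhdan group with a non-amenable subgroup $\Lambda$ of infinite index. Then $\|\cdot\|_\Pi$ is neither the reduced nor the maximal norm on $\CC[\Gamma]$.
\end{corollary}

\begin{proof}
Let $\pi$ be the permutation representation on $\ell^2(\Gamma/\Lambda)$. A vector in the range of $(\pi\tens\id)P$ is a square summable function $\Gamma/\Lambda\to H$ fixed by the diagonal action of $\Gamma$. Its pointwise norm is constant on an infinite set, so it is zero. By \eqref{test} we get $\|\pi(a)\|\leq\|a\|_\Pi$ for all $a$. Since $\Lambda$ fixes the trivial coset, it follows that $|\eps(a)|\leq\|a\|_\Pi$ for $a\in\CC[\Lambda]$. On the other hand, the reduced norm of $\Gamma$ restricts on $\CC[\Lambda]$ to the reduced norm of $\Lambda$, and by Hulanicki's theorem $\eps$ is bounded for the latter only if $\Lambda$ is amenable. So $\|\cdot\|_\Pi$ is not the reduced norm. It is not the maximal one by Theorem \ref{main}\eqref{m3}.
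\end{proof}

For example, one can take $\Lambda=\mathrm{SL}(2,\mathbb{Z})$ in $\Gamma=\mathrm{SL}(3,\mathbb{Z})$. More generally, an infinite linear Kazhdan group is finitely generated and non-amenable. By the Tits alternative it contains a free group of rank two, whose commutator subgroup can serve as $\Lambda$.

\begin{thebibliography}{99}

\bibitem{AW} C.A.~Akemann and M.E.~Walter, Unbounded negative definite functions, \emph{Canad. J. Math.} \textbf{33} (1981), 862--871.

\bibitem{BMT} E.~B\'edos, G.J.~Murphy and L.~Tuset, Co-amenability of compact quantum groups, \emph{J. Geom. Phys.} \textbf{40} (2001), 130--153.

\bibitem{BHV} B.~Bekka, P.~de la Harpe and A.~Valette, \emph{Kazhdan's property $(\mathrm{T})$}, Cambridge University Press, 2008.

\bibitem{Bro} N.P.~Brown, Kazhdan's property T and \cst-algebras, \emph{J. Funct. Anal.} \textbf{240} (2006), 290--296.

\bibitem{CR} P.-E.~Caprace and B.~R\'emy, Simplicity and superrigidity of twin building lattices, \emph{Invent. Math.} \textbf{176} (2009), 169--221.

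\bibitem{CN} X.~Chen and C.-K.~Ng, Property $T$ for general locally compact quantum groups, arXiv:1509.02262.

\bibitem{Fim} P.~Fima, Kazhdan's property $T$ for discrete quantum groups, \emph{Internat. J. Math.} \textbf{21} (2010), 47--65.

\bibitem{Han} Z.~Han, A counterexample to universal character density for compact quantum groups, arXiv:2608.22203.

\bibitem{HRV} P.~de la Harpe, A.G.~Robertson and A.~Valette, On the spectrum of the sum of generators for a finitely generated group, \emph{Israel J. Math.} \textbf{81} (1993), 65--96.

\bibitem{Kye} D.~Kyed, A cohomological description of property $(\mathrm{T})$ for quantum groups, arXiv:1003.5181.

\bibitem{KS} D.~Kyed and P.M.~So{\l}tan, Property $(\mathrm{T})$ and exotic quantum group norms, \emph{J. Noncommut. Geom.} \textbf{6} (2012), 773--800. Statement numbers refer to the preprint arXiv:1006.4044.

\bibitem{LS} R.G.~Larson and M.E.~Sweedler, An associative orthogonal bilinear form for Hopf algebras, \emph{Amer. J. Math.} \textbf{91} (1969), 75--94.

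\bibitem{NT} S.~Neshveyev and L.~Tuset, \emph{Compact quantum groups and their representation categories}, Cours Sp\'ecialis\'es 20, Soci\'et\'e Math\'ematique de France, 2013.

\bibitem{Val} A.~Valette, Minimal projections, integrable representations and property $(\mathrm{T})$, \emph{Arch. Math.} \textbf{43} (1984), 397--406.

\bibitem{Wor} S.L.~Woronowicz, Compact quantum groups, in \emph{Sym\'etries quantiques (Les Houches, 1995)}, North-Holland, 1998, 845--884.

\end{thebibliography}

\end{document}
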